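# The Komar mass of accelerating black holes at any acceleration, spin and charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Komar mass of the static charged C-metric was recently found to equal $1/(4A)$ in a super accelerating regime, up to an undetermined normalization of the Killing vector. We obtain a closed formula that is independent of this normalization and contains that value as a special case. It holds for every stationary axisymmetric Einstein–Maxwell solution with one black hole, one acceleration horizon, Rindler asymptotics and no Misner string. To establish this we extend the uniqueness theorem for the C-metric to rotating and extremal black holes. We also determine all normalizations for which the Komar mass obeys the first law. Finally, we show that the static super accelerating solutions are isometric to regular ones, while the rotating ones contain closed timelike curves.

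## 1 Introduction

The C-metric was interpreted by Kinnersley and Walker [1] as describing black holes accelerated by conical defects. Its rotating version belongs to the Plebański–Demiański family [2] and was put in factorized form by Hong and Teo [3, 4]. One normally assumes that the acceleration parameter obeys $Ar_+<1$, where $r_+$ is the outer Kerr–Newman radius. We call this the regular regime.

Silva [5] recently studied the static charged solution in the super accelerating regime $Ar_+>1$, and went on to study test fields on it [6]. With one axis made smooth, he found the Komar mass $M_K=1/(4A)$ on one branch and $-1/(4A)$ on another. He left open the normalization of the Killing vector, the meaning of the negative sign and the thermodynamics.

The normalization is also a problem in the regular regime. First laws with respect to boost time were derived in [7, 8] and extended to rotation in [9]. Masses of Christodoulou–Ruffini type [10] were obtained by adjusting the Killing vector and the gauge [11], for slow acceleration in AdS [12, 13, 14], and for the static vacuum C-metric [15]. However, Ball and Miller [8] observed that any mass function can be produced if both the normalization and the gauge may be chosen freely. As for the generality of the C-metric, Wells [16] proved a uniqueness theorem for its non-rotating, non-extremal members.

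In this work we fix the gauge and the direction of the Killing vector by the acceleration horizon, and allow rotation, charge and extremality. For a black hole of area $\mathcal A$, angular momentum $J$ and charge $Q$, pulled by a single string of tension $\mu$, we prove that

$$
\frac{M_K}{\kappa_A}=\frac1\mu\left[\frac{\mathcal A}{16\pi}+\frac{Q^2}{2}+\frac{\pi(4J^2+Q^4)}{(1-4\mu)\,\mathcal A}\right]. \tag{1.1}
$$

Here $\kappa_A$ is the surface gravity of the acceleration horizon, so the normalization cancels on the left. We do not assume that the spacetime is a C-metric, or that it is algebraically special. To our knowledge, both (1.1) and the uniqueness theorem behind it are new.

Section 2 reviews the rotating C-metric. Section 3 treats the super accelerating regimes and proves uniqueness. In section 4 we derive the mass formula for two arbitrary tensions, recover $1/(4A)$ and discuss the first law. Section 5 concerns extremal limits, and section 6 lists open questions.

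## 2 A brief review of the rotating C-metric

Let $m>0$, $a$, $e$ and $A>0$ be the mass, rotation, charge and acceleration parameters, with $m^2\ge a^2+e^2$. Set $r_\pm=m\pm\sqrt{m^2-a^2-e^2}$ and

$$
u=Ar_+,\quad v=Ar_-,\quad \omega=Aa,\quad q=Ae,\qquad uv=\omega^2+q^2 .
$$

In the coordinates $x=\cos\theta$ and $y=1/(Ar)$, the solution [4, 12] is

$$
ds^2=\frac{1}{A^2(y-x)^2}\left[-\frac YH(\vartheta^0)^2+\frac GH(\vartheta^1)^2+H\left(\frac{dx^2}{G}+\frac{dy^2}{Y}\right)\right],\qquad \mathscr A=-\frac{ey}{H}\vartheta^0, \tag{2.1}
$$

where $F=d\mathscr A$ and

$$
\begin{aligned}
&\vartheta^0=A\,dt-\omega(1-x^2)\,d\varphi,\qquad \vartheta^1=(1+\omega^2y^2)\,d\varphi-\omega y^2A\,dt,\qquad H=1+\omega^2x^2y^2,\\
&P(x)=(1-ux)(1-vx),\qquad G(x)=(1-x^2)P(x),\qquad Y(y)=-G(y).
\end{aligned}
$$

The period of $\varphi$ is $2\pi C$. We write $\phi=\varphi/C$, $\eta=\partial_\phi$ and $\ell=C/A$. For $a=0$ a cosmological constant is included by taking $Y=-G(y)-\Lambda/(3A^2)$. Except in section 3.1, we set $\Lambda=0$.

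### 2.1 Strings, horizons and charges

In the regular regime $u<1$, the exterior is the rectangle $-1<x<1<y<1/u$. The black hole horizon is $y=1/u$, the acceleration horizon is $y=1$, and spatial infinity is the corner $x=y=1$.

The inner axis $x=-1$ joins the two horizons, and the outer axis $x=1$ runs to infinity. Their cone angles are $2\pi\alpha_i$ and $2\pi\alpha_o$. An axis has tension $(1-\alpha)/4$, and we denote the net tension by $\mu$:

$$
\alpha_i=C(1+u)(1+v),\qquad \alpha_o=C(1-u)(1-v),\qquad \mu=\frac{\alpha_i-\alpha_o}{4}=\frac{C(u+v)}2 . \tag{2.2}
$$

The area, charge and total angular momentum are [11, 12]

$$
\begin{aligned}
\mathcal A&=\frac{4\pi C(u^2+\omega^2)}{A^2(1-u^2)},\qquad Q=\frac1{4\pi}\oint *F=\ell q,\\
J&=\frac1{16\pi}\oint *d\eta+\frac1{4\pi}\oint(\eta\cdot\mathscr A)*F=\frac{\ell^2\omega(u+v)}2 .
\end{aligned} \tag{2.3}
$$

A horizon $y=y_h$ has generator, surface gravity and electric potential

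$$
\partial_t+\frac{\omega y_h^2}{\ell(1+\omega^2y_h^2)}\,\eta,\qquad \frac{A|Y'(y_h)|}{2(1+\omega^2y_h^2)},\qquad \frac{qy_h}{1+\omega^2y_h^2}.
$$

Let $\xi$ be any positive multiple of the generator of the acceleration horizon, with surface gravity $\kappa_A$. The black hole horizon is then generated by $\xi+\Omega\eta$, with surface gravity $\kappa$. Let $\Phi$ be its potential relative to the acceleration horizon. With $N=(1-v)(u^2+\omega^2)$, the expressions above give

$$
\frac{\kappa}{\kappa_A}=\frac{(1+u)(u-v)(1+\omega^2)}{2N},\qquad \frac{\Omega}{\kappa_A}=\frac{\omega(1+u)}{CN},\qquad \frac{\Phi}{\kappa_A}=\frac{e(u-\omega^2)}{N}. \tag{2.4}
$$

These ratios do not depend on the normalization of $\xi$.

## 3 Horizon structure

### 3.1 Static super accelerating regimes

Let $a=0$, $u>1$ and $v<u$. The angular ranges found in [5] lie between two roots $x_i,x_o$ of $G$. We call the other two roots $x_3,x_4$, one of which is infinite if $v=0$.

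| Branch | Range in [5] | $x_i$ | $x_o$ | $x_3,\ x_4$ |
|---|---|---|---|---|
| I | $\theta_+<\theta<\pi$ | $-1$ | $1/u$ | $1,\ 1/v$ |
| II (for $v>1$) | $0<\theta<\theta_-$ | $1$ | $1/v$ | $1/u,\ -1$ |

We apply the affine freedom that Hong and Teo [3] used to factorize the metric. Put

$$
x=x_0+\lambda\tilde x,\quad y=x_0+\lambda\tilde y,\qquad x_0=\frac{x_o+x_i}2,\quad \lambda=\frac{x_o-x_i}2,\quad \gamma=G(x_0)>0 . \tag{3.1}
$$

This sends $x_i$ to $-1$ and $x_o$ to $1$. On both branches $x_3$ and $x_4$ lie beyond $x_o$ as seen from $x_i$. Their images are therefore $1/\tilde u$ and $1/\tilde v$ with $0\le\tilde v\le\tilde u<1$. Explicitly,

$$
\{\tilde u,\tilde v\}_{\rm I}=\left\{\frac{u+1}{3u-1},\ \frac{v(u+1)}{2u+uv-v}\right\},\qquad
\{\tilde u,\tilde v\}_{\rm II}=\left\{\frac{u(v-1)}{uv+u-2v},\ \frac{v-1}{3v+1}\right\}. \tag{3.2}
$$

Comparing roots and the value at $\tilde x=0$ gives $G(x)=\gamma\tilde G(\tilde x)$, where $\tilde G$ is built from $\tilde u,\tilde v$. The quartic coefficients give $\gamma\tilde u\tilde v=\lambda^4uv$. Now define

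$$
\tilde A=A\sqrt\gamma,\qquad \tilde t=\frac{\sqrt\gamma}{|\lambda|}\,t,\qquad \tilde\varphi=\frac{\gamma}{|\lambda|}\,\varphi,\qquad \tilde C=\frac{\gamma}{|\lambda|}\,C,\qquad \tilde e=\frac{\lambda|\lambda|}{\gamma}\,e . \tag{3.3}
$$

Then $\tilde A^2\tilde e^2=\tilde u\tilde v$, and $Y=\gamma\tilde Y$ with the same $\Lambda$. Substitution turns the metric (2.1) into the same expression with tildes. The potential becomes $\tilde{\mathscr A}$ plus a constant multiple of $dt$.

**Result 1.** *For any $\Lambda$, each static super accelerating solution is isometric, together with its Maxwell field, to a solution in the regular regime.*

For example, the vacuum solution with $2mA=2$ is the one with $2\tilde m\tilde A=3/5$. On branch II we have $\lambda<0$, so for $\Lambda=0$ the black hole horizon is $r_+$ and the acceleration horizon is $r_-$.

### 3.2 Rotating super accelerating regimes

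Take the same two branches with $a\ne0$. The Killing vector vanishing at $x=x_i$ is $\partial_\varphi$, so its orbits must be closed for that surface to be an axis. At the other end, (2.1) gives

$$
g_{\varphi\varphi}\big|_{x=x_o}=-\frac{\omega^2(1-x_o^2)^2\,Y}{A^2(y-x_o)^2H}<0
$$

everywhere between the horizons. Thus $x=x_o$ is a Misner string, surrounded by closed timelike curves. This is the defect that was removed from the regular regime in [4].

### 3.3 General accelerating black holes

We now ask whether other accelerating black holes exist outside the family (2.1). Consider a smooth Einstein–Maxwell solution in Weyl–Papapetrou form,

$$
ds^2=-\frac{\rho^2}{X}dt^2+X(d\phi-w\,dt)^2+e^{2\nu}(d\rho^2+dz^2),\qquad \rho>0,\quad z\in\mathbb R,\quad \phi\sim\phi+2\pi . \tag{3.4}
$$

Here $X>0$, all fields are invariant under $\partial_t$ and $\eta=\partial_\phi$, and $F(\partial_t,\eta)=*F(\partial_t,\eta)=0$. Introduce the potentials

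$$
d\psi=-\iota_\eta F,\qquad d\chi=-\iota_\eta{*F},\qquad \Theta\equiv-\tfrac12\iota_\eta{*d\eta}=d\zeta+\chi\,d\psi-\psi\,d\chi .
$$

Norms without a subscript refer to $d\rho^2+dz^2$. In particular $|\Theta|=X^2|dw|/(2\rho)$.

We use two standard facts.

1. The map $\Psi=(X,\zeta,\chi,\psi)$ is harmonic from flat $\mathbb R^3\setminus\{\rho=0\}$ into the complex hyperbolic plane, with metric
$$
\frac{dX^2}{4X^2}+\frac{\Theta^2}{X^2}+\frac{d\chi^2+d\psi^2}{X}, \tag{3.5}
$$
and it determines $dw$ and $d\nu$ [17, 18].
2. The pointwise distance between two harmonic maps into a complete, simply connected space of non-positive curvature, such as (3.5), is subharmonic [18, 19].

Choose $z_1\le z_2<z_3$. These points divide the line $\rho=0$ into the outer axis, the black hole horizon, the inner axis and the acceleration horizon, in order of increasing $z$. The extremal case is $z_1=z_2$. Define

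$$
R_k=\sqrt{\rho^2+(z-z_k)^2},\qquad \sigma_k=R_k+z-z_k,
$$

$$
X_0=\frac{\sigma_1\sigma_3}{\sigma_2}\left(1+\frac{z_3-z_1}{R_1+R_2}\right)^2,\qquad \Upsilon^2=\frac{|\Theta|^2}{X^2}+\frac{|d\chi|^2+|d\psi|^2}{X}.
$$

We call (3.4) an **accelerating black hole** if the following conditions hold, with limits uniform in direction.

- **(i)** $\ln(X/X_0)$ is bounded, and $X/X_0$ tends to a constant $c>0$ as $R_3\to\infty$.
- **(ii)** $R_1R_2R_3\Upsilon^2$ is bounded on bounded sets, and $R_3\Upsilon\to0$ as $R_3\to\infty$.

At the axes and horizons these are weak forms of the usual regularity conditions [17, 18, 20]. The last factor of $X_0$ matters only at an extremal horizon. Since $\eta$ vanishes on both axes, there is no Misner string. Nothing is required of $\nu$, so conical singularities are allowed. At infinity, $X$ approaches the value $c\sigma_3$ of Rindler space with a straight string, and (ii) excludes external fields.

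Near an interior point of an axis, (i) and (ii) make $d\chi$, $d\psi$ and $d\zeta$ of order $\rho$. The potentials are therefore constant on each axis. We set them to zero on the inner axis and remove any magnetic charge by a duality rotation. Their values on the outer axis are then $(\zeta,\chi,\psi)=(4J,2Q,0)$, with $J$ and $Q$ the integrals in (2.3).

Rescaling $t$ multiplies $\rho$, $z$ and $1/c$ by a common factor, and $z$ may be translated. The invariant boundary data are thus $J$, $Q$ and

$$
k=\frac{z_2-z_1}{2z_3-z_1-z_2}\in[0,1),\qquad b=c\,(2z_3-z_1-z_2)>0 . \tag{3.6}
$$

### 3.4 The regular regime in Weyl coordinates

We first check that (2.1) with $u<1$ satisfies the definition, including when $u=v$. Its Weyl form is known [4], and we need it in the following shape. Put $\delta=(u-v)/2$ and

$$
s_1=\frac{1-xy}{y-x},\qquad s_2=\frac{1-\frac12(u+v)(x+y)+uvxy}{y-x}.
$$

Direct expansion gives

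$$
1-s_1^2=\frac{(1-x^2)(y^2-1)}{(y-x)^2},\qquad s_2+\delta=\frac{(1-ux)(1-vy)}{y-x},\qquad s_2-\delta=\frac{(1-vx)(1-uy)}{y-x}, \tag{3.7}
$$

$$
ds_1=\frac{(1-y^2)\,dx-(1-x^2)\,dy}{(y-x)^2},\qquad ds_2=\frac{P(y)\,dx-P(x)\,dy}{(y-x)^2}.
$$

The determinant of the $(t,\phi)$ block is $-\rho^2$, with

$$
\rho=\frac{\ell\sqrt{GY}}{(y-x)^2}=\ell\sqrt{(1-s_1^2)(s_2^2-\delta^2)} .
$$

Set $z=\ell s_1s_2$, so that $s_1,s_2$ are prolate spheroidal coordinates. With $z_{1,2}=\mp\ell\delta$ and $z_3=\ell(1-uv)/2$ we obtain

$$
R_{1,2}=\ell(s_2\pm\delta s_1),\qquad \sigma_3=\ell\,\frac{(1-x^2)P(y)}{(y-x)^2},\qquad
h\equiv\frac{dx^2}G+\frac{dy^2}Y=\frac{\ell\,(d\rho^2+dz^2)}{2R_1R_2R_3}. \tag{3.8}
$$

The map $(x,y)\mapsto(s_1,s_2)$ from the open rectangle to $(-1,1)\times(\delta,\infty)$ is a local diffeomorphism by (3.8), and is proper by (3.7). It is therefore a diffeomorphism, and the metric takes the form (3.4). Its functions are

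$$
X=\frac{\ell^2(1-x^2)S}{(y-x)^2H},\qquad w=\frac{\omega}{\ell(1+\omega^2y^2)}\left(y^2-\frac{HY}{S}\right),\qquad S=(1+\omega^2y^2)^2P(x)-\omega^2(1-x^2)Y,
$$

$$
\psi=\frac{\ell q\,\omega y(1-x^2)}{H},\qquad \chi=\ell q\left(1+\frac{x(1+\omega^2y^2)}{H}\right).
$$

On the closed rectangle $0\le P(y)\le P(x)$, and so $S\ge P(x)>0$.

Consider condition (i). We write $f\asymp g$ when $f/g$ lies between two positive constants. Since $\sigma_1/\sigma_2=(s_2+\delta)/(s_2-\delta)$, we have

$$
X_0=\frac{\ell(1-x^2)(1-ux)}{(y-x)^2(1-vx)}\left[(1-vy)\left(1+\frac{z_3-z_1}{2\ell s_2}\right)\right]^2 .
$$

By (3.7) and $s_2\asymp s_2+\delta$, the square bracket is comparable to $(1-vy)+(y-x)$. This quantity is bounded and is at least $1-v$. Hence $X\asymp X_0$, and the ratio tends to $c=\ell(1+\omega^2)$ at $x=y=1$.

Consider next condition (ii). The functions $w,\chi,\psi$ are smooth on the closed rectangle. Since $\partial_xw=O(Y)$, we have $|dw|_h^2=O(Y)$, and therefore $|\Theta|_h^2/X^2=O(1-x^2)$. Since $\chi$ and $\psi$ are constant on $x=\pm1$, we have $|d\chi|_h^2+|d\psi|_h^2=O(1-x^2)=O(X)$. By (3.8), $R_1R_2R_3\Upsilon^2$ is bounded everywhere, which implies (ii).

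The boundary data of the regular regime are thus

$$
k=\frac{u-v}{1-uv},\qquad b=\ell^2(1+\omega^2)(1-uv),\qquad J=\frac{\ell^2\omega(u+v)}2,\qquad Q=\ell q . \tag{3.9}
$$

We now show that these take every possible value, apart from $k=J=Q=0$. If $J=Q=0$ and $k>0$, take $v=\omega=q=0$, $u=k$ and $\ell^2=b$.

If $(J,Q)\neq(0,0)$, let $v$ range over $(0,1)$ and put $u=(k+v)/(1+kv)$. Determine $\ell>0$, $\omega$ and $q$ from

$$
\ell^2uv=Q^2+\frac{4J^2}{\ell^2(u+v)^2},\qquad \omega=\frac{2J}{\ell^2(u+v)},\qquad q=\frac Q\ell . \tag{3.10}
$$

The first equation has exactly one positive root, which is continuous in $v$. The resulting parameters obey $uv=\omega^2+q^2$ and have the prescribed $k,J,Q$. As $v\to0$ we have $\ell\to\infty$, so $b\to\infty$. As $v\to1$, $\ell$ and $\omega$ stay bounded and $uv\to1$, so $b\to0$. By continuity, every $b>0$ is attained.

### 3.5 Uniqueness of the regular regime

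We follow Weinstein's maximum principle method [18], which is a form of the Mazur–Bunting argument used by Wells [16].

Let $\Psi$ be any accelerating black hole with $(k,J,Q)\ne(0,0,0)$. By section 3.4 there is a regular C-metric $\Psi'$ with the same $k,b,J,Q$. After rescaling $t$ and translating $z$, the two share $z_1,z_2,z_3$, $c$ and the values of the potentials on both axes. Let $D$ be the distance between $\Psi$ and $\Psi'$ in the metric (3.5).

Join a point $p$ to an axis by a curve $\Gamma$ on which $X\le KX(p)$ and $X'\le KX'(p)$, for some $K\ge1$. In the target, hold $X$ at the value $X(p)$ and let the three potentials follow their values along $\Gamma$. This path has length at most $K\int_\Gamma\Upsilon$. Do the same for $\Psi'$. The two paths end at points that differ only in their first coordinate, so

$$
D(p)\le\frac12\left|\ln\frac{X(p)}{X'(p)}\right|+K\int_\Gamma(\Upsilon+\Upsilon') . \tag{3.11}
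$$

We choose $\Gamma$ as in the table, where $\beta$ is the angle along the arc measured from the axis.

| $p$ lies near | Curve $\Gamma$ | $X_0\asymp$ | $\Upsilon,\ \Upsilon'$ |
|---|---|---|---|
| an interior point of an axis | constant $z$ | $\rho^2$ | $O(1)$ |
| a non-extremal corner $z_k$ | constant $R_k$, from the adjacent axis | $R_k(1-\cos\beta)$ | $O(R_k^{-1/2})$ |
| an extremal horizon | constant $R_1$, from the nearer axis | $\sin^2\beta$, with $\beta\le\pi/2$ | $O(R_1^{-1})$ |
| infinity | constant $R_3$, from the outer axis | $R_3(1-\cos\beta)$ | $o(R_3^{-1})$ |

The third column increases along $\Gamma$, so by (i) a uniform $K$ exists in each row. By the last column, the integral in (3.11) is bounded in each row and tends to zero at infinity. Near an interior point of a horizon interval we have $X\asymp1$ and $\Upsilon=O(1)$, so both maps stay in a compact set. Hence $D$ is bounded and tends to zero at infinity.

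For $\epsilon>0$, the function $D+\epsilon\ln(\rho/R)$ is subharmonic in $\{R_1<R,\ \rho>0\}$ and tends to $-\infty$ as $\rho\to0$. It is therefore at most the supremum of $D$ on $R_1=R$. Letting $\epsilon\to0$ and then $R\to\infty$ gives $D=0$.

Thus $\Psi=\Psi'$, and the functions $w$ and $\nu$ agree up to constants. The constant in $w$ is removed by $\phi\to\phi+w_0t$. To remove the constant in $\nu$, vary $A$ and $C$ at fixed $u,v,\omega,q,\ell$. In (2.1) this rescales $e^{2\nu}\propto A^{-2}$ and changes nothing else. The metrics now coincide. So do the Maxwell fields, because $\iota_\eta F$ and $\iota_\eta{*F}$ determine $F$.

It remains to exclude $k=J=Q=0$. In this case we compare with flat space, which has $X'=c\sigma_3$ and vanishing potentials. The estimate (3.11) works as before, except that $D$ may grow like $|\ln R_1|$ at the horizon. The maximum principle applied to $D+\epsilon\ln(\rho/R)-\epsilon/R_1$ again gives $D=0$. Then $X=c\sigma_3$, which contradicts (i) at the horizon.

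**Result 2.** *Every accelerating black hole, extremal or not, is the exterior region of (2.1) in the regular regime, up to an isometry and a duality rotation.*

## 4 Geometrical and physical properties

### 4.1 The Komar mass

For the Killing vector $\xi$ we use the Komar integral with its electromagnetic terms, in the manner of Carter [17]:

$$
M_K=-\frac1{8\pi}\oint *d\xi-\frac1{4\pi}\oint\big[(\xi\cdot\mathscr A)*F+\mathscr A\wedge\iota_\xi{*F}\big]. \tag{4.1}
$$

The field equations give $d{*d\xi}=2(\iota_\xi F\wedge*F-F\wedge\iota_\xi{*F})$, so the integrand is closed. It is bounded at the axes, so the strings carry no flux. For static electric solutions the last term vanishes, and (4.1) is the integral used in [5].

We fix the gauge by $\eta\cdot\mathscr A=0$ on the axes and $\xi\cdot\mathscr A=0$ on the acceleration horizon. The potential then also vanishes at spatial infinity.

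Evaluate (4.1) at the black hole horizon, using its linearity in the Killing vector. For $\xi+\Omega\eta$ the last term pulls back to zero, and the others give $\kappa\mathcal A/(4\pi)+\Phi Q$. For $\eta$, which is tangent to the surface, the two electromagnetic terms are equal, and the integral is $-2J$. This yields the Smarr relation

$$
M_K=\frac{\kappa\mathcal A}{4\pi}+2\Omega J+\Phi Q . \tag{4.2}
$$

Now introduce the function

$$
\mathcal M^2(\mathcal A,J,Q,\alpha_i,\alpha_o)=\frac{\alpha_i\mathcal A}{16\pi}+\frac{Q^2}2+\frac{\pi(4J^2+Q^4)}{\alpha_o\mathcal A}.
$$

By Result 2 we may compute with (2.2) and (2.3). They give

$$
4J^2+Q^4=\ell^4(u^2+\omega^2)(v^2+\omega^2),\qquad \alpha_o\mathcal A=\frac{4\pi\ell^2N}{1+u},
$$

$$
E\equiv\frac{16\pi^2(4J^2+Q^4)}{\alpha_i\alpha_o\mathcal A^2}=\frac{(v^2+\omega^2)(1-u^2)}{(u^2+\omega^2)(1-v^2)}=1-\frac{(1+\omega^2)(u^2-v^2)}{(1+v)N}. \tag{4.3}
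$$

We differentiate $\mathcal M^2$ and compare with (2.4), using $q^2=uv-\omega^2$ in the last line:

$$
\begin{aligned}
\frac{\partial\mathcal M^2}{\partial\mathcal A}&=\frac{\alpha_i(1-E)}{16\pi}=\frac{C(1+u)(u^2-v^2)(1+\omega^2)}{16\pi N}=\frac{2\mu}{\kappa_A}\,\frac{\kappa}{8\pi},\\
\frac{\partial\mathcal M^2}{\partial J}&=\frac{8\pi J}{\alpha_o\mathcal A}=\frac{\omega(u+v)(1+u)}{N}=\frac{2\mu}{\kappa_A}\,\Omega,\\
\frac{\partial\mathcal M^2}{\partial Q}&=Q\left(1+\frac{q^2(1+u)}N\right)=\frac{Q(u+v)(u-\omega^2)}{N}=\frac{2\mu}{\kappa_A}\,\Phi .
\end{aligned} \tag{4.4}
$$

Euler's identity reads $\mathcal M^2=(\mathcal A\partial_{\mathcal A}+J\partial_J+\frac12Q\partial_Q)\mathcal M^2$. By (4.4) and (4.2), its right side equals $\mu M_K/\kappa_A$.

**Result 3.** *For every accelerating black hole and every normalization of $\xi$,*

$$
\boxed{\ \mu\,\frac{M_K}{\kappa_A}=\frac{\alpha_i\mathcal A}{16\pi}+\frac{Q^2}2+\frac{\pi(4J^2+Q^4)}{\alpha_o\mathcal A}\ } \tag{4.5}
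$$

*In particular, $M_K>0$.*

For a dyon, $Q^2$ is the sum of the squares of the two charges. A smooth inner axis has $\alpha_i=1$ and $\alpha_o=1-4\mu$, which gives (1.1).

In the static case, $-4\pi M_K/\kappa_A$ equals the regularized area of the acceleration horizon, which is given in [8] in terms of metric parameters. Equations (4.4) then reproduce the first law of [8] at fixed tension. The first equality in (4.3) is a form of the known area product relation [21].

### 4.2 The value $1/(4A)$

In a static regular chart with $\xi=\partial_{\tilde t}$, the mass is $M_K=\tilde C(\tilde u+\tilde v-2\tilde u\tilde v)/(2\tilde A)$. By (3.1) and (3.3), the mass of $\partial_t$ and the charge in a super accelerating chart are

$$
M_K=\frac{Cuv\lambda}{2A}(x_3+x_4-2x_o),\qquad Q=Ce\lambda ,
$$

where the case $v=0$ is understood as a limit.

The gauge of [5] is $\mathscr A_t=-e/r$. In it the acceleration horizon has potential $qx_o$, which adds $qx_oQ$ to (4.1). Inserting the roots listed in section 3.1, we find on both branches

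$$
M_K+qx_oQ=\frac{Cuv\lambda}{2A}(x_3+x_4)=\frac{CP(x_i)}{4A}=\frac{\alpha_i}{4A}. \tag{4.6}
$$

For $\alpha_i=1$ this is the value $1/(4A)$ of [5]. Its independence of $m$ and $e$ is a feature of that chart. The same prescription, applied to the same spacetime in its regular chart, gives $\tilde C\tilde m$.

The negative value reported for branch II is the flux towards increasing $r$. On that branch this direction points into the black hole, and the outward flux is the positive number (4.6).

### 4.3 The space of solutions

To discuss the first law we need to know which values of $(\mathcal A,J,Q,\alpha_i,\alpha_o)$ occur. Equations (2.2) and (4.3) require $\alpha_i>\alpha_o>0$ and $E\le1$.

Conversely, fix such $\alpha_i,\alpha_o$ and put $\tau=(\alpha_i-\alpha_o)/(\alpha_i+\alpha_o)$. Then (2.2) determines $C$ from $u,v$ and imposes $u+v=\tau(1+uv)$. Equivalently, $\operatorname{artanh}u+\operatorname{artanh}v$ is constant. As $v$ increases from $0$ until it meets $u$, the value of $u$ decreases. The product $uv$ increases, because $\ln\tanh$ is strictly concave.

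Suppose $(J,Q)\ne(0,0)$. For each such $v>0$, equation (3.10) determines $\ell,\omega,q$. If $J=0$ then $\omega=0$. Otherwise $uv=\omega^2+q^2$ becomes

$$
\frac{\omega^2}{uv}+\frac{\tau Q^2|\omega|}{2|J|}\left(1+\frac1{uv}\right)=1,
$$

which shows that $|\omega|$ increases with $uv$.

The middle expression in (4.3) increases with $v$, decreases with $u$ and does not decrease with $|\omega|$. Hence $E$ is strictly increasing along the family. It tends to $0$ as $v\to0$, since $\omega^2\le uv$, and it equals $1$ at $u=v$. Each area with $E\le1$ therefore occurs exactly once.

If $J=Q=0$, then $v=0$ and $u=\tau$, and the area determines $A$.

**Result 4.** *Up to isometry and duality, there is exactly one accelerating black hole for each set of data with*

$$
\alpha_i>\alpha_o>0,\qquad \mathcal A>0,\qquad \sqrt{\alpha_i\alpha_o}\,\mathcal A\ge4\pi\sqrt{4J^2+Q^4},
$$

*and there are no others. Equality holds precisely for extremal horizons.*

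### 4.4 Normalization and the first law

A normalization of $\xi$ is a choice of a smooth positive function $\kappa_A$ on this space. Equations (4.4) and (4.5) give, for variations at fixed $\alpha_i$ and $\alpha_o$,

$$
dM_K-\left(\frac{\kappa}{8\pi}d\mathcal A+\Omega\,dJ+\Phi\,dQ\right)=\frac{\mathcal M}{\mu}\,d(\kappa_A\mathcal M).
$$

By Result 4, the solutions with fixed $\alpha_i,\alpha_o$ form a connected set. Moreover $M_K\kappa_A=(\kappa_A\mathcal M)^2/\mu$. This proves the following.

**Result 5.** *The Komar mass obeys the first law at fixed tensions if and only if $M_K\kappa_A$ is a function of the tensions alone.*

There is a natural choice for this function. In flat space, a boost Killing vector of unit norm on one of its orbits has surface gravity equal to the proper acceleration of that orbit. Newton's second law therefore reads

$$
M_K\,\kappa_A=\mu . \tag{4.7}
$$

Exactly one normalization satisfies (4.7), namely $\kappa_A=\mu/\mathcal M$, and it gives $M_K=\mathcal M$. The Komar mass is then a Christodoulou–Ruffini mass corrected by the two cone angles. For arbitrary variations it obeys

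$$
dM_K=\frac{\kappa}{8\pi}d\mathcal A+\Omega\,dJ+\Phi\,dQ+\frac{\mathcal A}{32\pi M_K}d\alpha_i-\frac{\pi(4J^2+Q^4)}{2\alpha_o^2\mathcal AM_K}d\alpha_o . \tag{4.8}
$$

By Result 1, this law covers both static super accelerating branches.

## 5 Extremal and near extremal limits

Take a smooth inner axis and the normalization (4.7). Since $\alpha_o=1-4\mu>0$, we have $M_K\kappa_A<1/4$. The inequality of arithmetic and geometric means, applied to the first and last terms on the right of (4.5), gives a lower bound. Together,

$$
\frac12\left[Q^2+\sqrt{\frac{4J^2+Q^4}{1-4\mu}}\,\right]\le M_K^2<\frac1{16\kappa_A^2}. \tag{5.1}
$$

The lower bound is attained exactly when $E=1$, that is, for extremal horizons. The constant in the upper bound is also sharp, since Result 4 allows any $\mu<1/4$. With the acceleration measured by $\kappa_A$, the expression $1/(4\kappa_A)$ is thus a strict upper bound on the mass.

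The two degenerations of branch I considered in [5] can be located with (3.2).

- When $r_-\to1/A$ we have $v\to1$, and both $\tilde u$ and $\tilde v$ tend to $(u+1)/(3u-1)$. This is the ordinary extremal limit, whose throat is the Bertotti–Robinson C-metric of [22].
- When $r_-\to r_+$ we have $\tilde u\to1$. The black hole horizon then meets the acceleration horizon, as in the Nariai limit of [22].

The value $\tilde u=1$ is also approached as $u\to1$ from above. Raising $A$ through $1/r_+$ therefore takes the solution to the boundary $\alpha_o/\alpha_i=0$ of the space in Result 4, and then back into that same space.

## 6 Conclusions and open questions

We have classified the stationary axisymmetric Einstein–Maxwell solutions with one black hole and one acceleration horizon, under the boundary conditions (i) and (ii). For all of them the Komar mass is given by (4.5), which involves only geometric quantities. The formula contains $1/(4A)$ as a special case, shows that the mass is always positive, and leads to the first law (4.8).

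Super acceleration does not enlarge this class. The static solutions are regular ones in a different chart, and the rotating ones carry a Misner string. In particular, each quasinormal frequency of a static super accelerating black hole, as studied in [6], is $\sqrt\gamma/|\lambda|$ times a frequency of the regular solution given by (3.2) and (3.3).

Two questions remain open. First, Results 2 to 5 assume $\Lambda=0$. The harmonic map reduction fails otherwise, so a classification with a cosmological constant needs another method. Second, we have treated a single black hole. Multiple horizons were recently handled in the non-accelerating case [23], and it is natural to ask whether (4.5) becomes an inequality when several black holes accelerate together.
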